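\documentclass[reqno,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\setstretch{1.2}

\title{A short proof of a Ramsey bound for generalized Schur equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miyazaki, Mulrenin, Pohoata, and Zheng that the equation
\[
x_1+\dots+x_{m+1}=y_1+\dots+y_m
\]
has a monochromatic solution under any $r$-coloring of $[N]$ once $N>(2m+1)^r(r!)^{1/m}$.
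In place of the vertex weights of earlier proofs, we use Schur's induction on the number of colors and one random sampling lemma.
The argument allows $2m+1$ to be replaced by $2m$.
\end{abstract}

\maketitle

\section{Introduction}

In 1916, Schur~\cite{Schur} proved that if $N>er!$ and the interval $[N]=\{1,\dots,N\}$ is split into sets $A_1,\dots,A_r$, then one of these sets contains a solution to $x+y=z$.
As usual, we refer to the partition as an \emph{$r$-coloring} and to a solution inside a single $A_c$ as \emph{monochromatic}.
Variables may take equal values throughout.

The quantitative study of the longer equations
\begin{equation}
\label{eq: schur}
x_1+\dots+x_{m+1}=y_1+\dots+y_m
\end{equation}
goes back to Cwalina and Schoen~\cite{CS17}.
Write $S_m(r)$ for the smallest $N$ such that \eqref{eq: schur} has a monochromatic solution under every $r$-coloring of $[N]$.
Cwalina and Schoen proved that $S_2(r)=o(r!)$, and Ko\'sciuszko~\cite{K25} obtained $S_2(r)\le 3^r\sqrt{(r+1)!}$.
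For general $m$, Miyazaki, Mulrenin, Pohoata, and Zheng~\cite[Theorem~1.1]{MMPZ} showed that
\[
S_m(r)\le (2m+1)^r(r!)^{1/m}+1,
\]
and Hegde, Lott, Petridis, and Ponagandla~\cite{HLPP} have since lowered the factor $(2m+1)^r$ to $3^r$.

The purpose of this note is to give a simpler proof of the theorem of Miyazaki et al., in the following slightly stronger form.

\begin{theorem}
\label{thm: main}
Let $m,r\in\N$, and suppose that some $r$-coloring of $[N]$ has no monochromatic solution to \eqref{eq: schur}.
Then $N+1\le(2m)^r(r!)^{1/m}$. In other words,
\[
S_m(r)\le (2m)^r(r!)^{1/m}.
\]
\end{theorem}

As in~\cite[Corollary~1.2]{MMPZ}, the bound carries over to other numbers of summands.

\begin{corollary}
\label{cor: general}
Let $a,b,r\in\N$ with $b<a\le 2b$, and put $m\coloneqq\lfloor b/(a-b)\rfloor$.
If $N\ge(2m)^r(r!)^{1/m}$, then $x_1+\dots+x_a=y_1+\dots+y_b$ has a monochromatic solution under every $r$-coloring of $[N]$.
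\end{corollary}

The proofs in~\cite{MMPZ} and~\cite{HLPP} both adapt the weighting method that Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om~\cite{ACJMR} devised for Ramsey numbers of odd cycles (see also~\cite{HYC}).
Each vertex of an edge-colored complete graph receives a weight depending on its color-degree, and the total weight is bounded by induction on the number of vertices.
The inductive step has two cases, and involves finding a vertex of minimum color-degree, a heavy color at that vertex, and a radius at which the weight grows slowly in that color.

None of these steps is needed here. We work only with cardinalities, and prove the recursion
\begin{equation}
\label{eq: recursion}
f(k)\le 1+(2m-1)\,k^{1/m}f(k-1),
\end{equation}
where $f(k)$ is the largest size of a set in which each point sees at most $k$ colors.
For $m=1$, this is Schur's recursion: the color neighborhoods of one point cover all the other points, there are at most $k$ of them, and each has size at most $f(k-1)$.
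For larger $m$, we start from the same sets, discard some of them at random, replace the others by their neighborhoods, and repeat.
After $m-1$ rounds at most $k^{1/m}$ sets remain on average.
The new observation is that the points uncovered in any one round can also be counted in terms of $f(k-1)$.

Several ingredients come from earlier work.
Counting colors separately at each point, and removing a color from an independent set by deleting its neighborhood, are ideas from~\cite{ACJMR}.
Signed sumsets serve as independent sets in~\cite{K25,MMPZ,HLPP}, and the splitting of their neighborhoods into two such sets is from~\cite{HLPP}.
Alternately sampling and growing clusters is familiar from the spanner algorithm of Baswana and Sen~\cite{BS07}; see also Thorup and Zwick~\cite{TZ05}.
No result from these papers is assumed.

Section~\ref{sect: lemma} contains the sampling lemma, from which we derive Theorem~\ref{thm: main} and Corollary~\ref{cor: general} in Section~\ref{sect: proofs}.
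Section~\ref{sect: quantitative} compares the outcome of \eqref{eq: recursion} with the known bounds.

\section{A sampling lemma}
\label{sect: lemma}

Fix an $r$-coloring $A_1,\dots,A_r$ of $[N]$.
Given $x\in X\subseteq\{0,1,\dots,N\}$, we say that $x$ \emph{sees} the color $c$ \emph{in} $X$ if $|x-y|\in A_c$ for some $y\in X$.
Call $X$ \emph{$k$-local} if each of its points sees at most $k$ colors in $X$, and let $f(k)$ be the largest size of a $k$-local set.
Thus $f(0)=1$ and $f(r)=N+1$.

Now let $X$ be $k$-local, where $k\ge1$, and let $S$ be a subset of $X$ labeled with a color $c$.
The \emph{children} of $S$ are the two sets
\[
X\cap(S+A_c)\qquad\text{and}\qquad X\cap(S-A_c),
\]
which may be empty and are again labeled $c$.
We call $S$ a \emph{cell} if each of its points sees $c$ in $X$ but not in $S$.
A cell is disjoint from its children. It is also $(k-1)$-local, and so has at most $f(k-1)$ points.
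In the families below, repeated sets are allowed and count as different members.

\begin{lemma}
\label{lem: sampling}
Let $U$ be the union of a finite family of cells in a $k$-local set $X$.
Select each cell of the family independently with probability $p>0$, and let $U'$ be the union of the children of the selected cells.
Then
\[
\E\,|U\setminus U'|\le \frac{f(k-1)}{p}.
\]
\end{lemma}

\begin{proof}
For each $x\in U$, fix in advance a cell $S_x$ of the family that contains $x$, and set
\[
Y\coloneqq\{x\in U\setminus U' : S_x\text{ is selected}\}.
\]
Suppose that $x\in Y$ and that $S_x$ has label $c$.
Every $y\in X$ with $|x-y|\in A_c$ lies in a child of $S_x$, hence in $U'$, and hence outside $Y$.
So $x$ sees $c$ in $X$ but not in $Y$.
It follows that $Y$ is $(k-1)$-local, and $|Y|\le f(k-1)$ for every outcome.

On the other hand, a point $x\in U$ lies in neither child of $S_x$, so the event $x\notin U'$ is independent of whether $S_x$ is selected.
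Therefore $\Prob(x\in Y)=p\,\Prob(x\notin U')$.
Summing over $x\in U$ gives $p\,\E\,|U\setminus U'|=\E\,|Y|\le f(k-1)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm: main} and Corollary~\ref{cor: general}}
\label{sect: proofs}

We obtain the recursion \eqref{eq: recursion} from $m-1$ applications of Lemma~\ref{lem: sampling}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that the coloring $A_1,\dots,A_r$ has no monochromatic solution to \eqref{eq: schur}.
Let $k\ge1$, let $X$ be a $k$-local set of size $f(k)$, and put $v\coloneqq\min X$ and $p\coloneqq 1/(2k^{1/m})$.

Let $\F_1$ consist of the nonempty sets $X\cap(v+A_c)$, each labeled with its color $c$.
There are at most $k$ of them, and their union is $X\setminus\{v\}$.
For $i=1,\dots,m-1$, select each member of $\F_i$ independently with probability $p$, and let $\F_{i+1}$ consist of the children of the selected members.

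\begin{claim*}
For $1\le i\le m$, every member of $\F_i$ is a cell.
\end{claim*}

\begin{proof}
Let $S\in\F_i$ have label $c$.
Each point of $S$ differs by an element of $A_c$ from $v$ or from a point of the parent of $S$, so it sees $c$ in $X$.
Moreover, $S\subseteq v+A_c\pm\dots\pm A_c$, with $i$ copies of $A_c$ and one fixed choice of signs.
If two points of $S$ differed by some $a\in A_c$, then subtracting their representations would give
\[
a+a_1+\dots+a_i=a_1'+\dots+a_i'
\]
with all terms in $A_c$.
Adding $m-i$ copies of $a$ to each side would produce a monochromatic solution to \eqref{eq: schur}.
Hence no point of $S$ sees $c$ in $S$.
\end{proof}

Write $U_i$ for the union of $\F_i$.
Classifying the points of $U_1$ by the last $U_i$ that contains them, we get
\[
f(k)-1=|U_1|\le\sum_{i=1}^{m-1}|U_i\setminus U_{i+1}|+|U_m|.
\]
By Lemma~\ref{lem: sampling}, applied conditionally on $\F_i$, each term $|U_i\setminus U_{i+1}|$ has expectation at most $2k^{1/m}f(k-1)$.
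The expected number of cells in $\F_m$ is at most $k(2p)^{m-1}=k^{1/m}$, and so $\E\,|U_m|\le k^{1/m}f(k-1)$.
Taking expectations therefore yields
\[
f(k)\le 1+(2m-1)\,k^{1/m}f(k-1)\le 2m\,k^{1/m}f(k-1).
\]
Since $f(0)=1$, we conclude that $N+1=f(r)\le(2m)^r(r!)^{1/m}$.
\end{proof}

The corollary follows by the padding argument used in~\cite{K25,MMPZ}.

\begin{proof}[Proof of Corollary~\ref{cor: general}]
Put $d\coloneqq a-b$, so that $m\ge1$ and $dm\le b$.
Theorem~\ref{thm: main} provides a monochromatic solution to \eqref{eq: schur}.
Add together $d$ copies of this identity, and then add $b-dm$ copies of $x_1$ to each side.
The result has $a$ terms on the left and $b$ terms on the right.
\end{proof}

\section{Quantitative aspects}
\label{sect: quantitative}

Iterating \eqref{eq: recursion} without absorbing the additive term gives a little more, namely
\[
S_m(r)\le(2m-1)^r(r!)^{1/m}\sum_{j=0}^{r}\frac{1}{(2m-1)^j(j!)^{1/m}}.
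\]
For $m=1$, the sum is less than $e$, and we recover Schur's bound $er!$.
For $m\ge2$, it is less than $\sum_{j\ge0}3^{-j}=3/2$.
In particular, $S_2(r)\le\frac32\cdot3^r\sqrt{r!}$, which implies Ko\'sciuszko's bound for $r\ge2$.
Our estimate pays separately for each round of sampling, which is why the base grows linearly with $m$.
For $m\ge2$ and large $r$, the bound of Hegde et al.~\cite{HLPP} remains the stronger one.

\end{document}
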